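\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Sharp deviation estimates for uniform model random polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the tail probabilities of the number of vertices $N$ and of the missed area of a uniform model random polygon up to a \emph{relative} error $O(\E[N]^{-1/2})$. The formula holds from the center of the distribution out to any fixed multiple or fraction of the mean, uniformly over all planar convex bodies. We also obtain Edgeworth expansions of every order. The main step is a zero-free region for the joint moment generating function which does not depend on the body.
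\end{abstract}

\section{Introduction}

Let $K\subset\mathbb R^2$ be a convex body of area one. The \emph{uniform model} random polygon $P_{K,n}$ is the convex hull of $n$ independent uniform points of $K$. Using a Poisson process instead gives the \emph{Poisson model}. We study the number of vertices $N$ of the polygon and the area $A$ of its complement in $K$. Write $X$ for either $N(P_{K,n})$ or $nA(P_{K,n})$, put $X^*=(X-\E[X])/\sqrt{\Var X}$, and let $\varphi$ and $\Phi$ be the standard normal density and distribution function.

Pardon proved a central limit theorem for the Poisson model in \cite{pardon1}. In \cite{pardon2} he deduced that $X^*$ is asymptotically normal, uniformly in $K$ but with no rate, and that $\E[X]\asymp\Var X\asymp\E[N]$. Depending on $K$, the order of $\E[N]$ lies between $\log n$ and $n^{1/3}$. The rate was recently supplied by Th\"ale; the vertex number in a fixed polygon had been treated in \cite{grt}.

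\begin{theorem}[\cite{thale}]\label{known}
For large $n$, uniformly over all $K$ of unit area,
\[
\sup_y|\Pp(X^*\le y)-\Phi(y)|\ll\E[N]^{-1/2}.
\]
\end{theorem}

This rate is optimal for $N$, which is integer valued. However, an additive estimate of this kind no longer determines the tails once $|y|$ exceeds about $\sqrt{\log\E[N]}$. Our goal is to make the error relative, and to reach $|y|\asymp\sqrt{\E[N]}$. Put
\[
\Lambda(t)=\log\E[e^{tX}],\qquad \Psi(w)=e^{w^2/2}(1-\Phi(w)).
\]
Let $\kappa(t)=1$ if $X=nA$. If $X=N$, let $\kappa(t)=|t|/(1-e^{-|t|})$, with $\kappa(0)=1$.

\begin{theorem}\label{main}
Fix $L>1$. The following holds for $n\ge n_0(L)$, uniformly over all $K$ of unit area. Let $L^{-1}\E[X]\le x\le L\,\E[X]$, with $x$ an integer if $X=N$. Then $\Lambda'(t)=x$ has a unique solution $t$, and $\sigma_t^2:=\Lambda''(t)\asymp_L\E[N]$. If $x\ge\E[X]$, then
\begin{equation}\label{tail}
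\Pp(X\ge x)=\kappa(t)\,e^{\Lambda(t)-tx}\,\Psi(|t|\sigma_t)\Big(1+O_L\big(\E[N]^{-1/2}\big)\Big).
\end{equation}
If $x\le\E[X]$, the same formula gives $\Pp(X\le x)$. For $X=N$ we also have
\begin{equation}\label{point}
\Pp(N=x)=\frac{e^{\Lambda(t)-tx}}{\sqrt{2\pi}\,\sigma_t}\Big(1+O_L\big(\E[N]^{-1}\big)\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cramer}
There is an absolute $c>0$ such that for large $n$, all $K$ of unit area, and $0\le y\le c\sqrt{\E[N]}$,
\[
\left|\log\frac{\Pp(\pm X^*\ge y)}{1-\Phi(y)}\right|\ll\frac{1+y^3}{\sqrt{\E[N]}}.
\]
\end{corollary}

This contains Theorem \ref{known}. It also shows that the Gaussian tail is asymptotically exact for $y=o(\E[N]^{1/6})$, which is Cram\'er's range for a sum of $\E[N]$ independent terms.

The approximation can be refined near the center as well. Let $\gamma_j$ be the cumulants of $X^*$. Take the Taylor polynomial of degree $r$ in $\epsilon$ of $\exp(\sum_{j\ge3}\gamma_j(iu)^j\epsilon^{j-2}/j!)$, set $\epsilon=1$, and multiply by $e^{-u^2/2}$. The result is the Fourier transform of the \emph{Edgeworth density} $\varphi_r$.

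\begin{theorem}\label{edgeworth}
For every $r\ge1$ and large $n$, uniformly over all $K$ of unit area,
\begin{align*}
\sup_y\Big|\Pp(X^*\le y)-\int_{-\infty}^y\varphi_r\Big|&\ll_r\E[N]^{-(r+1)/2}&&(X=nA),\\
\sup_{k\in\mathbb Z}\Big|\sigma_0\,\Pp(N=k)-\varphi_r\Big(\frac{k-\E[N]}{\sigma_0}\Big)\Big|&\ll_r\E[N]^{-(r+1)/2}&&(X=N).
\end{align*}
\end{theorem}

All of these statements come from one result about $F(s,t)=\E[e^{sN+tnA}]$.

\begin{theorem}\label{zerofree}
For every compact subset of $\mathbb R\times(-\infty,1)$ there are $\eta,c>0$ such that the following holds for large $n$, uniformly over $(s,t)$ in this set and all $K$ of unit area. The function $F$ has no zeros in the ball of radius $\eta$ about $(s,t)$ in $\mathbb C^2$, and $|\log F|\ll\E[N]$ there. Moreover, for $|u|\le\pi$ and $v\in\mathbb R$,
\[
|F(s+iu,t+iv)|\ll F(s,t)\exp\big(-c\,\E[N]\min(1,u^2+v^2)\big).
\]
\end{theorem}

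The bound $t<1$ cannot be raised. For $t>1$, the event that all the points fall in a given convex subset of area $1/t$ gives $\log F(0,t)\ge n(t-1-\log t)$.

Earlier results beyond the central limit scale concern special bodies. Grote and Th\"ale \cite{grote} used cumulants to bound the relative error, in a range of moderate deviations, for Poisson polytopes in a ball. For a random convex chain in a triangle, Gusakova and Th\"ale \cite{gt} showed that the generating polynomial of the vertex number has only real zeros, and Besau and Th\"ale \cite{bt} obtained large deviations from an explicit generating function.

Our proof uses no explicit formula. We weight convex polygons by $z^Ne^{-\beta A}$, and show that the polygon often passes through one of a fixed sequence of small \emph{gates}, at which the weight factors. Since there is no independent point process behind this weight in general, the frequency of gates is established by resampling the polygon inside one cap at a time. The partition function then becomes a renewal sum with exponential tails, which is stable under complex perturbation.

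Several ingredients are borrowed. The affine invariant measure on directions and the angular decomposition of $A$ are from \cite{pardon1}, and Lemmas \ref{growth} and \ref{separation} are variants of estimates there. The sets $U$ below play the role of the Macbeath regions of \cite{bl}. Forcing vertices into small sets to create independent fluctuations is the method of \cite{br}. The factorization at gates is a form of Nummelin splitting, and the passage to the uniform model is analytic depoissonization \cite{js}. The final step from Theorem \ref{zerofree} to Theorem \ref{main} is the classical one of Cram\'er and Bahadur--Rao; see \cite{petrov}.

We do not treat $x/\E[X]\to0$ or $\infty$. The argument depends on the cyclic order of the boundary, and we make no claim in higher dimensions.

\section{Notation and definitions}

From now on we rescale $K$ to have area $n$, which is large, so that $X$ is $N$ or $A$. Constants implied by $\ll$, $\asymp$, $O$, and the positive constants $c$, never depend on $K$ or $n$. Area is denoted by $|\cdot|$.

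\begin{definition}
Finite sets of $k$ points carry the measure $dv_1\cdots dv_k/k!$. Identifying a convex polygon $P\subset K$ with its set of $N\ge3$ vertices gives a measure $dP$. Put
\[
Z(z,\beta)=\int z^{N}e^{-\beta A}\,dP .
\]
For $z,\beta>0$, let $\Pp_{z,\beta}$ be the probability measure $Z^{-1}z^Ne^{-\beta A}dP$.
\end{definition}

Note that $Z(\beta,\beta)\le1$ is the probability that a Poisson process of intensity $\beta$ has at least three points in $K$. In particular $Z(1,1)\ge\frac12$.

Valtr \cite{valtr} proved that $k$ uniform points of a parallelogram are in convex position with probability $\binom{2k-2}{k-1}^2/k!^2\le16^k/k!^2$. Every convex body lies in a parallelogram of twice its area. Hence the $k$-point sets in convex position inside a convex set of area $D$ have measure at most $(32D)^k/k!^3$, and
\begin{equation}\label{valtr}
\sum_{k\ge0}z^k\frac{(32D)^k}{k!^3}\le e^{10(zD)^{1/3}}\qquad(z>0).
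\end{equation}
It follows that $Z$ is entire.

\begin{definition}
A line at angle $\theta$ is oriented by $(\cos\theta,\sin\theta)$, and its \emph{cap} is the part of $K$ on its right. Let $C(a,\theta)$ be the cap of area $a$, and $f(a,\theta)$ the length of its chord. Put
\[
d\mu_a=a^{-1}f(a,\theta)^2\,d\theta,\qquad \mu=\mu_1,\qquad m=\mu(\mathbb R/2\pi).
\]
\end{definition}

Since $\frac12f^2d\theta$ is the area swept by the chord vector, $\mu_a$ is affine invariant, provided $a$ is rescaled like an area.

\begin{definition}
Let $P\subset K$ be a convex polygon or a point. Its tangent line at angle $\theta$ has $P$ on the left and touches $P$ at $W(\theta)$. Let $a_P(\theta)$ be the area of the cap of this line. Let $\rho_+$ and $\rho_-$ be the lengths of the parts of its chord after and before $W(\theta)$. Put $A_P(I)=\frac12\int_I\rho_+^2\,d\theta$.
\end{definition}

Thus $A_P(I)$ is the area swept by the forward tangent rays with angles in $I$. These rays sweep out $K\setminus P$ exactly once, so $A=A_P(\mathbb R/2\pi)$. Almost everywhere,
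\begin{equation}\label{derivative}
a_P'=\tfrac12(\rho_+^2-\rho_-^2),\qquad \rho_++\rho_-=f(a_P(\theta),\theta).
\end{equation}

\begin{lemma}\label{growth}
The measure $\mu_a$ is nonincreasing in $a$. For $b\le n/2$ and all $a$,
\begin{equation}\label{chords}
f(a,\theta)^2\le2\max(a/b,1)f(b,\theta)^2 .
\end{equation}
If $a_P\le b\le n/2$ at one end of an interval $I$, then both $A_P(I)$ and the variation of $a_P$ on $I$ are at most $b(e^{\mu_b(I)}-1)$. Finally, $m\ge\log(n-1)$.
\end{lemma}

\begin{proof}
That $f(a,\theta)^2/a$ is nonincreasing is \cite[Lemma 2.6]{pardon2}. This gives \eqref{chords} for $a\ge b$. For $a<b$, apply it to the complementary caps, of areas $n-a$ and $n-b$. By \eqref{derivative} and \eqref{chords}, both $|da_P|$ and $dA_P$ are at most $\max(a_P,b)\,d\mu_b$, and we integrate this inequality. For the last claim, take a point $P$ with $a_P(0)=1$, so that $a_P(\pi)=n-1$.
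\end{proof}

\begin{definition}
Let $a\le n/2$. The \emph{standard coordinates} of $C=C(a,\theta)$ are positively oriented affine coordinates in which the chord has endpoints $(\pm2,1)$ and a point of $C$ farthest from the chord is $(0,-1)$. In these coordinates, $U=U(a,\theta)$ is the disc of radius $1/2$ about the origin. The \emph{window} of $C$ is the interval of angles around $\theta$ whose slopes lie in $[-\frac1{10},\frac1{10}]$.
\end{definition}

The cap contains the triangle with vertices $(\pm2,1)$ and $(0,-1)$, and hence the $\frac15$-neighborhood of $U$. By \eqref{chords} it lies in $[-6,6]\times[-1,1]$. So the unit of area in these coordinates is $\asymp a$. By convexity, $|x|\le1+y$ on $K\setminus C$. For $|s|\le\frac1{10}$ this gives $y-sx\ge0.8$ on $K\setminus C$, whereas $y-sx<0.6$ on $U$. We record the conclusion:
\begin{equation}\label{window}
\parbox{0.8\textwidth}{\emph{If a line with angle in the window meets $U$, then $K\setminus C$ lies strictly on its left.}}
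\end{equation}

\begin{lemma}\label{separation}
There is an absolute constant $d_0$ with the following property. If $a,b\le n/4$ and both arcs between $\theta$ and $\theta'$ have $\mu_a$-measure at least $d_0\max(1,b/a)$, then $U(a,\theta)\cap C(b,\theta')=\emptyset$.
\end{lemma}

\begin{proof}
Let $p$ be a common point. The caps through $p$ at angles $\theta$ and $\theta'$ have total area at most $a+b\le n/2$, so these angles are not opposite. Let $I$ be the shorter arc between them. For $\phi\in I$, the cap through $p$ at angle $\phi$ lies in the union of these two caps. Its area is $\gg a$ because $p\in U(a,\theta)$. So \eqref{chords} gives $f(a,\phi)^2\ll\rho_+^2+\rho_-^2$, where $\rho_\pm$ refer to the point $p$. But $\frac12\int_I(\rho_+^2+\rho_-^2)$ is the area of the symmetric difference of the two caps. Thus $\mu_a(I)\ll1+b/a$.
\end{proof}

\begin{lemma}\label{scales}
If $a\le n/2$ and $0<\tau\le1$, then $\mu_{\tau a}(I)\ll\tau^{-2/3}(\mu_a(I)+1)$ for every arc $I$.
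\end{lemma}

\begin{proof}
Use the standard coordinates of some $C(a,\theta)$. Let $w_\tau(s)$ be the horizontal extent of the chord of slope $s$ cutting off area $\tau a$, so that $d\mu_{\tau a}\asymp\tau^{-1}w_\tau^2\,ds$. Compare with the chords through the origin, using \eqref{window} and \eqref{chords}. This shows that $w_1\asymp1$ and $w_\tau\ll1$ in the window. So the window has $\mu_a$-measure $\gg1$ on each side of $\theta$, and it is enough to prove $\int_{|s|\le1/10}w_\tau\,ds\ll\tau^{1/3}$.

Let $x(s)$ be the abscissa of a point where the lower tangent of $K$ of slope $s$ touches. It is nondecreasing, and bounded for $|s|\le\frac12$. Suppose the chord of slope $s$ lies at vertical distance $h$ above this tangent. Then $hw_\tau\ll\tau$. For $0<\delta\le\frac14$, the chord lies above the tangents of slopes $s\pm\delta$, so its abscissae lie in $[x(s-\delta)-h/\delta,\,x(s+\delta)+h/\delta]$. Consequently
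\[
w_\tau(s)\le x(s+\delta)-x(s-\delta)+O(\sqrt{\tau/\delta}).
\]
Take $\delta=\tau^{1/3}/4$ and integrate.
\end{proof}

We finish with a lower and an upper bound for partition functions.

\begin{lemma}\label{lower}
Fix $b>0$, $d\ge d_0$ and $r\in\mathbb N$, and let $k=\lfloor\mu_b(\mathbb R/2\pi)/d\rfloor$. For large $n$ and all $z,\beta>0$,
\[
\log Z(z,\beta)\ge k\big(r\log(c_rbz)-\beta be^{2d}\big).
\]
\end{lemma}

\begin{proof}
Take $k$ angles equally spaced for $\mu_b$. In each corresponding $U$, place $r$ small disjoint discs along the parabola $y=x^2/100$, and choose one point from each disc. If the radius is small in terms of $r$, each point lies on a line with angle in the window which has the other $r-1$ points strictly above it. By \eqref{window} and Lemma \ref{separation}, all $rk$ points are vertices of their convex hull. Lemma \ref{growth} gives $A\le kbe^{2d}$.
\end{proof}

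\begin{lemma}\label{upper}
Let $I=[\alpha,\alpha']$ have length at most $2\pi$. For a polygon $P$, put $V=W(I)$ and $H=A_P(I)+a_P(\alpha)$, noting that $H$ is determined by $V$. Uniformly for $(z,\beta)$ in a compact subset of $(0,\infty)^2$, the integral over all sets $V$ arising in this way satisfies
\[
\int z^{\#V}e^{-\beta H}\,dV\le e^{O(\mu(I)+1)} .
\]
\end{lemma}

\begin{proof}
By \eqref{derivative}, we have $a_P\le H$ on $I$ and $\int_I(\rho_++\rho_-)^2\le8H$. The sets with $H>n/100$ contribute $O(1)$, by \eqref{valtr}.

For the other sets, start from $\phi_0=\alpha$. Given $\phi_l$, let $R_l$ be the least of $1,2,4,\dots$ which is at least $a_P(\phi_l)$. Define $\phi_{l+1}$ by $\mu_{R_l}[\phi_l,\phi_{l+1}]=\frac15$, except that we stop upon reaching $\alpha'$. There are at most $5\mu(I)+1$ steps, and the sequence $(R_l)$ determines the angles.

By Lemma \ref{growth}, $a_P$ varies by at most $R_l/4$ during step $l$. Applied to single points, the same lemma shows that the vertices visited in this step lie in $C(3R_l,\phi_l)$. If the step is complete and $R_l\ge2$, then $a_P\ge R_l/4$ throughout, so by \eqref{chords} the step contributes $\gg R_l$ to $\int(\rho_++\rho_-)^2$. For the last step, $R_l-1\le2H$. Therefore $H\gg\sum_l(R_l-1)$. Assign each vertex to the first step which visits it. By \eqref{valtr}, the integral is at most
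\[
O(1)+\sum_{k\le5\mu(I)+1}\Big(\sum_{R=1,2,4,\dots}e^{10(3zR)^{1/3}-c\beta(R-1)}\Big)^k .\qedhere
\]
\end{proof}

\section{Proofs}

The theorems will follow from three lemmas. Fix a compact set $\D\subset(0,\infty)^2$. Constants may now depend on $\D$, and $n$ is large in terms of $\D$.

\begin{lemma}\label{analytic}
There is $\eta>0$ such that $Z$ has no zeros in the complex ball of radius $\eta$ about any point of $\D$, and $\log Z=O(m)$ on this ball.
\end{lemma}

\begin{lemma}\label{decay}
For $(z,\beta)\in\D$, $|u|\le\pi$ and $v\in\mathbb R$,
\[
|Z(ze^{iu},\beta+iv)|\le Z(z,\beta)e^{-cm\min(1,u^2+v^2)} .
\]
The means and variances of $N$ and $A$ under $\Pp_{z,\beta}$ are all $\asymp m$. Also $m\ll n^{1/3}$.
\end{lemma}

\begin{lemma}\label{range}
For every $L>1$ there is $B>1$ such that, for large $n$,
\[
\E_{B,1}[N]\ge Lm,\quad \E_{1/B,1}[N]\le m/L,\quad \E_{1,B}[A]\le m/L,\quad \E_{1,1/B}[A]\ge Lm .
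\]
\end{lemma}

\subsection{Gates and chains}

Let $T\ge1$ be a constant, to be chosen in terms of $\D$. Until it is chosen, dependence on $T$ is displayed. Take angles $\theta_k$, $k\in\mathbb Z$, with $\theta_{k+M}=\theta_k+2\pi$, equally spaced for $\mu_T$ with spacing in $[d_0,2d_0]$. Indices modulo $M$ are called \emph{sites}. Put $C_k=C(T,\theta_k)$ and $U_k=U(T,\theta_k)$. Lemmas \ref{separation} and \ref{scales} give
\begin{equation}\label{sites}
U_k\cap C_l=\emptyset\ \ (k\not\equiv l),\qquad \mu[\theta_k,\theta_{k+1}]\ll T^{2/3},\qquad M\ll m\ll T^{2/3}M .
\end{equation}
The windows of distinct sites are disjoint. Otherwise, by \eqref{window}, the centers of the two discs would each lie strictly to the left of the other.

In the standard coordinates of $C_k$, let $Q_k^1,Q_k^2,Q_k^0,Q_k^3,Q_k^4$ be the discs centered on the parabola $y=-\frac18+\frac{x^2}{100}$ at $x=-0.15,-0.05,0,0.05,0.15$, respectively. We take their radius to be an absolute constant so small that:
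\begin{itemize}
\item the discs lie in $\{x^2+y^2<\frac1{16},\ |x|<\frac15,\ y<-\frac19\}$;
\item any five points, one from each disc, form a strictly convex path;
\item segments $Q^1Q^2$ have slope in $(-\frac1{200},-\frac1{1000})$, segments $Q^3Q^4$ have slope in $(\frac1{1000},\frac1{200})$, and segments joining two of $Q^2,Q^0,Q^3$ have slope in $(-\frac1{1000},\frac1{1000})$.
\end{itemize}
Let $\theta_k^\pm$ be the angles in the window with slopes $\pm\frac1{1000}$.

\begin{definition}
Site $k$ is a \emph{gate} of $P$ if four consecutive vertices of $P$, in counterclockwise order, lie in $Q_k^1,Q_k^2,Q_k^3,Q_k^4$. It is \emph{good} if $P$ contains the disc of radius $1/4$ about the origin of its coordinates.

For $i<j\le i+M$, a \emph{chain from $i$ to $j$} is a polygonal path $\gamma$ in $K$, turning left at each vertex, whose first edge goes from $Q_i^3$ to $Q_i^4$, whose last edge goes from $Q_j^1$ to $Q_j^2$, and whose edge angles increase within $(\theta_i^+,\theta_j^-)$.
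\end{definition}

A closed path with left turns and total turning $2\pi$ bounds a convex polygon. So chains which follow one another once around the sites, joined by edges $Q_k^2Q_k^3$, form a convex polygon. Conversely, a polygon splits into chains at any nonempty set of its gates.

If we choose one point in each of $Q_k^1,\dots,Q_k^4$ for every $k$, then by \eqref{window} and \eqref{sites} every site is a gate of their convex hull. Thus any four points of $Q_k^3,Q_k^4,Q_{k+1}^1,Q_{k+1}^2$ form a chain. We may therefore complete any chain $\gamma$ from $i$ to $j$ to a convex polygon $P_\gamma$, by adding such four-point chains through the centers of the discs from $j$ to $i+M$.

Let $N(\gamma)$ be the number of vertices of $\gamma$, and put $A(\gamma)=A_{P_\gamma}[\theta_i^+,\theta_j^-]$. Define
\[
u_{ij}(z,\beta)=e^{-2\beta T}\int z^{N(\gamma)}e^{-\beta A(\gamma)}\,d\gamma,
\]
and let $\Pp^{ij}_{z,\beta}$ be the corresponding probability measure on chains. The gates and good sites of $\gamma$ are those of $P_\gamma$ lying strictly between $i$ and $j$.

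\begin{lemma}\label{pressure}
On $\D$, we have $|\log Z|\ll m$ and $|\log u_{ij}|\le O(T^{2/3}(j-i))+O_T(1)$.
\end{lemma}

\begin{proof}
The upper bounds follow from Lemma \ref{upper} and \eqref{sites}, since $H\le2A$ for a polygon and $H\le A(\gamma)+T$ for a chain. The lower bound for $Z$ is Lemma \ref{lower}.

For $u_{ij}$, take a maximal progression of angles $\phi_l\in(\theta_i,\theta_j)$ with $\mu$-spacing $d_0$, staying at $\mu$-distance at least $2Td_0$ from both ends. Choose one point in each $U(1,\phi_l)$ and one in each of the four end discs. We have $\mu\le2T\mu_T$ by \eqref{chords}. So Lemma \ref{separation} shows that, among the caps $C(1,\phi_l)$ and $C_j,\dots,C_{i+M}$, none meets the disc $U$ of another. By \eqref{window}, the chosen points form a chain. There are $O(\mu[\theta_i,\theta_j])$ angles $\phi_l$, and $a_{P_\gamma}(\phi_l)\le1$. Lemma \ref{growth} now gives $A(\gamma)\le O(\mu[\theta_i,\theta_j])+O_T(1)$, and the bound follows.
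\end{proof}

\begin{lemma}\label{resample}
Let $\mathcal F_k$ be generated by $P\cap\{y\ge0\}$, in the coordinates of site $k$. There is $\delta=\delta(\D,T)\in(0,1)$ such that
\[
\Pp(k\text{ is a gate}\mid\mathcal F_k)\ge\delta\,\Pp(k\text{ is good}\mid\mathcal F_k).
\]
This holds for $\Pp=\Pp_{z,\beta}$, and also for $\Pp=\Pp^{ij}_{z,\beta}$ with $P=P_\gamma$ and $i<k<j$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $T$. The conditional law is the same in both cases. Indeed, the end edges of $\gamma$ and the part added to complete it lie outside $C_k$, and they determine $A(P_\gamma)-A(\gamma)$.

Fix $P\cap\{y\ge0\}$, and assume that it is consistent with $k$ being good. It suffices to show that a gate has conditional probability $\gg1$. The area $A$ varies by at most $T$ under the conditioning, so we may ignore the factor $e^{-\beta A}$.

Let $v_1,\dots,v_r$ be the vertices with $y<0$, from left to right. Let $p$ precede $v_1$ and let $p'$ follow $v_r$, at heights $h,h'>0$. Write
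\[
v_1=p+(h+\tau)(\alpha,-1),\qquad v_r=p'+(h'+\tau')(\alpha',-1).
\]
We are conditioning on the upper vertices and on $\alpha,\alpha'$. The two lines so determined have the disc of radius $1/4$ between them. They remain in $K$ down to depths $\lambda,\lambda'\le1$. Put $J=\int_0^\lambda(h+\tau)\,d\tau$, and define $J'$ likewise.

For $r\ge2$ we have $dv_1\,dv_r=(h+\tau)(h'+\tau')\,d\tau\,d\tau'\,d\alpha\,d\alpha'$. Hence the total conditional weight of these cases is $\ll JJ'\sum_r(zT)^{r-2}/(r-2)!\ll JJ'$.

If $r=1$, the vertex is the intersection of the two lines, and
\[
dv_1=\frac{(h+\tau)(h'+\tau)}{|\alpha-\alpha'|}\,d\alpha\,d\alpha' .
\]
Its depth $\tau$ lies in $[\frac14,1]$, so $\lambda,\lambda'\ge\frac14$. The lines are at least $\frac12$ apart at $y=0$, so $|\alpha-\alpha'|\ge\frac12$. This weight is therefore also $\ll JJ'$.

Now take $r=6$, with $\tau\le\min(\lambda,\frac1{18})$, $\tau'\le\min(\lambda',\frac1{18})$, and $v_2,\dots,v_5$ in $Q_k^1,\dots,Q_k^4$. The path turns left at $v_1$, because $v_2$ is strictly on the inner side of the first line. The abscissa of $v_1$ lies in $[-6,-\frac15]$, so $v_1v_2$ has slope at most $-\frac1{108}$, and the path turns left at $v_2$. The other end is symmetric. We obtain convex polygons with a gate at $k$, of total conditional weight $\gg JJ'$.
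\end{proof}

\begin{lemma}\label{frequent}
Let $T$ be large enough in terms of $\D$, and let $G$ be the number of gates. Under $\Pp^{ij}_{z,\beta}$ with $\ell=j-i$, and under $\Pp_{z,\beta}$ with $\ell=M$, we have for $(z,\beta)\in\D$ and $0<\epsilon<1$
\[
\E[2^Ne^{\beta A/2}]\le e^{O_T(\ell)},\qquad \E[(1-\epsilon)^G]\ll_Te^{-c_T\epsilon\ell}.
\]
\end{lemma}

\begin{proof}
Lemma \ref{pressure}, applied to a larger compact set, gives
\begin{equation}\label{moment}
\E[2^Ne^{\beta A/2}]\le\exp\big(O(T^{2/3}\ell)+O_T(1)\big).
\end{equation}

If site $k$ is not good, then $P$ misses half of a disc of radius $1/4$ in $U_k$, so $|U_k\setminus P|\gg T$. The sets $U_k$ are disjoint. For a chain, we must check that $U_k\setminus P_\gamma$ is counted in $A(\gamma)$ when $i<k<j$. Let $p\in U_k$, and consider the convex hull of $p$ and the two endpoints of $\gamma$. The angles at which its tangent line passes through $p$ form an arc. This arc contains $\theta_k$ and, by \eqref{window}, avoids the windows of $i$ and $j$. So for $\theta\in[\theta_j^-,\theta_{i+M}^+]$, the point $p$ is strictly to the left of the tangent line of $P_\gamma$, and is not swept at angle $\theta$.

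In both cases, then, the number of sites which are not good is $O(A/T)$. By \eqref{moment} and Markov's inequality, it exceeds $\ell/2$ with probability at most
\[
\exp\big(-cT\ell+O(T^{2/3}\ell)+O_T(1)\big)\ll_Te^{-\ell},
\]
once $T$ is large.

Let $\xi_k$ and $g_k$ be the indicators that $k$ is a gate and that $k$ is good. Put $Y_k=1-\epsilon\xi_k+\epsilon\delta g_k>0$. Lemma \ref{resample} says that $\E[Y_k\mid\mathcal F_k]\le1$. By \eqref{sites}, $Y_l$ is $\mathcal F_k$-measurable for every other site $l$. Removing one factor at a time, we get
\[
\E\big[(1-\epsilon)^G(1+\epsilon\delta)^{\sum g_k}\big]\le\E\prod_kY_k\le1 .
\]
Since $\sum g_k\ge\ell/2-1$ outside an event of probability $O_T(e^{-\ell})$, the lemma follows.
\end{proof}

We fix such a $T$ from now on. Thus $M\asymp m$.

\subsection{Proof of Lemma \ref{analytic}}

\emph{Step 1: a renewal expansion.} At a gate $k$, put $D_k=A_P[\theta_k^-,\theta_k^+]$. It depends only on the vertices in $Q_k^2$ and $Q_k^3$, and $D_k\le T$ by \eqref{window}. Set $\omega_k=1-e^{-\beta(2T-D_k)}$ if $k$ is a gate, and $\omega_k=1$ otherwise. Define
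\[
w_{ij}=e^{-2\beta T}\int z^{N}e^{-\beta A}\prod_{i<k<j}\omega_k\,d\gamma,\qquad
Z_\emptyset=\int z^Ne^{-\beta A}\prod_k\omega_k\,dP .
\]
Expand $1=\prod_k(\omega_k+(1-\omega_k))$. A factor $1-\omega_k$ forces a gate at $k$, and it replaces $e^{-\beta D_k}$ by the constant $e^{-2\beta T}$. The integral then factors at $k$. Consequently
\begin{equation}\label{renewal}
u_{ij}=\sum_{i=k_0<\dots<k_r=j}\ \prod_{l<r}w_{k_lk_{l+1}},\qquad
Z=Z_\emptyset+\Xi,\qquad \Xi=\sum_{S\ne\emptyset}\prod w_{ij},
\end{equation}
where $S$ runs over sets of sites and the last product is over cyclically consecutive elements of $S$.

Fix $\zeta_0=(z,\beta)\in\D$, and let $\zeta\in\mathbb C^2$ be within a small distance $\eta_0$ of it. At every gate, $|\omega_k(\zeta)|\le1-\epsilon$ for a constant $\epsilon>0$. Hence
\[
|w_{ij}(\zeta)|\ll u_{ij}(\zeta_0)\,\E^{ij}_{\zeta_0}\big[(1-\epsilon)^Ge^{O(\eta_0)(N+A)}\big].
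\]
By Lemma \ref{frequent} and the inequalities of Cauchy--Schwarz and Jensen, the expectation is $\ll e^{-(c-O(\eta_0))(j-i)}$. The same argument applies to $Z_\emptyset$. So if $\eta_0$ is a small enough constant,
\begin{equation}\label{gaps}
|w_{ij}(\zeta)|\ll e^{-c_1(j-i)}u_{ij}(\zeta_0),\qquad |Z_\emptyset(\zeta)|\ll e^{-c_1M}Z(\zeta_0).
\end{equation}

\emph{Step 2: normalization.} Consider the irreducible $M\times M$ matrix with entries $w_{ij}(\zeta_0)\lambda^{j-i}$, indexed modulo $M$. Choose $\lambda>0$ so that its spectral radius is one, and let $h$ be a positive right eigenvector. Put $H_j=\lambda^jh_j$ and $p_{ij}(\zeta)=w_{ij}(\zeta)H_j/H_i$.

The numbers $p_{ij}(\zeta_0)$ are the transition probabilities of an increasing walk on $\mathbb Z$. By \eqref{renewal}, $u_{ij}(\zeta_0)H_j/H_i$ is the probability that this walk visits $j$ when started at $i$, so it is at most one. Now \eqref{gaps} and Cauchy's estimate give, for $|\zeta-\zeta_0|\le\eta\le\eta_0/2$,
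\begin{equation}\label{pij}
p_{ij}(\zeta_0)\ll e^{-c_1(j-i)},\qquad |p_{ij}(\zeta)-p_{ij}(\zeta_0)|\ll\eta e^{-c_1(j-i)} .
\end{equation}

We also have $p_{i,i+1}(\zeta_0)\gg1$. Indeed, by Lemma \ref{pressure}, $w_{k,k+1}(\zeta_0)=u_{k,k+1}(\zeta_0)\asymp1$, so $H_{k+1}\ll H_k$ for all $k$. By \eqref{pij} there is $j=i+O(1)$ with $p_{ij}(\zeta_0)\gg1$. Since $w_{ij}(\zeta_0)\ll1$, we get $H_i\ll H_j\ll H_{i+1}$, as required.

\emph{Step 3: transfer matrices.} Define matrices on $\{0,\dots,M-1\}$ by
\[
\mathcal L_k(0,r)=p_{k,k+1+r}(\zeta),\qquad \mathcal L_k(r,r-1)=1\quad(r\ge1),
\]
with all other entries zero. The state at time $k$ records the distance to the next element of $S$, so
\[
\lambda^M\Xi(\zeta)=\operatorname{tr}(\mathcal L_0\cdots\mathcal L_{M-1}).
\]
Use the norm $\|\psi\|=\max|\psi|/V$, where $V(r)=e^{c_1r/2}$. At $\zeta_0$ the matrices are stochastic, and $\mathcal L_kV\le e^{-c_1/2}V+O(1)$. So all their products have norm $O(1)$.

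We use the following form of Harris' theorem \cite[Theorem 3.1]{hm}. Suppose a stochastic kernel $\mathcal L$ satisfies $\mathcal LV\le qV+K_0$ with $q<1$, and that its rows on $\{V\le K_1\}$ dominate a common measure of mass $q'>0$, where $K_1>2K_0/(1-q)$. Then $\mathcal L$ contracts the seminorm
\[
\sup_{r\ne r'}\frac{|\psi(r)-\psi(r')|}{2+bV(r)+bV(r')}
\]
by a factor less than one. This factor and $b>0$ depend only on $q,q',K_0,K_1$.

For a large constant $R$, the hypotheses hold uniformly for all products of $R$ consecutive $\mathcal L_k(\zeta_0)$. This is because any state $r\le R$ leads to $0$ after exactly $R$ steps with probability at least $(\min_ip_{i,i+1})^R$. Hence a product of $r$ consecutive matrices at $\zeta_0$ differs by $O(e^{-cr})$ in norm from $\mathbf1\pi$, where $\pi$ is its zeroth row. Here $\pi\mathbf1=1$ and $\|\pi\|=O(1)$.

Given $\epsilon'>0$, divide the sites into $J$ blocks with lengths in $[r,2r]$. Choosing first $r$ large and then $\eta$ small, we see from \eqref{pij} that the product over block $b$ at $\zeta$ is $\mathbf1\pi_b+E_b$, with $\|E_b\|\le\epsilon'$.

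\emph{Step 4: expanding the trace.} The term containing only $E_b$'s has modulus at most $M\epsilon'^J$. The remaining terms form a sum over families of disjoint arcs $(b,b+1,\dots,b+l)$ of $\mathbb Z/J$, with $1\le l<J$. A family has the product of the weights of its arcs, and an arc has weight
\[
\pi_bE_{b+1}\cdots E_{b+l}\mathbf1=O(\epsilon'^l).
\]
Let $Y(\Gamma)$ be this sum restricted to families inside $\Gamma\subset\mathbb Z/J$, so that $Y(\emptyset)=1$. Fix a small $\delta'>0$. We use the usual induction for polymer models to show that $Y(\Gamma)\ne0$ and $|Y(\Gamma)/Y(\Gamma\setminus b)-1|\le\delta'$ for $b\in\Gamma$. Splitting according to the arc which contains $b$, and using the claim for smaller sets, gives
\[
\left|\frac{Y(\Gamma)}{Y(\Gamma\setminus b)}-1\right|\le\sum_{l\ge1}(l+1)\,O(\epsilon'^l)\,(1-\delta')^{-l}\le\delta',
\]
provided $\epsilon'$ is small. Thus $(1-\delta')^J\le|Y(\mathbb Z/J)|\le(1+\delta')^J$. Since $J\ge M/2r$, the term $M\epsilon'^J$ is negligible for large $n$.

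Apply this at $\zeta$ and at $\zeta_0$, with $\delta'$ small in terms of $c_1$. We obtain
\[
e^{-c_1M/2}\le|\Xi(\zeta)/\Xi(\zeta_0)|\le e^{c_1M/2}.
\]
By \eqref{gaps}, $\Xi(\zeta_0)\ge Z(\zeta_0)/2$, and hence $|Z_\emptyset(\zeta)|\le|\Xi(\zeta)|/2$. So $Z(\zeta)\ne0$, and $\log|Z(\zeta)|=O(m)$ by Lemma \ref{pressure}. The Borel--Carath\'eodory inequality gives $\log Z=O(m)$ on the ball of radius $\eta/2$. \qed

\subsection{Proof of Lemma \ref{decay}}

Whenever $P$ has five consecutive vertices in $Q_k^1,Q_k^2,Q_k^0,Q_k^3,Q_k^4$, delete the middle one. Call the result $\hat P$; it has at least $G(P)$ gates. Given $\hat P$, the polygon $P$ is obtained by deciding independently at each gate whether to insert a vertex $q\in Q_k^0$. No insertion has weight $1$. An insertion has weight $ze^{\beta Y}dq$, where $Y$ is the area of the added triangle.

So insertion has probability $p\in[c,1-c]$, and given insertion, $Y$ is bounded and has a bounded density. Put $\rho=\min(1,u^2+v^2)$. We claim that
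\[
\E[1-\cos(u+vY)]\gg\rho .
\]
If $|v|$ is at most a small constant, then $|u+vY|\le3\pi/2$, so the left side is $\gg\E[(u+vY)^2]\gg u^2+v^2$. Otherwise, the density bound keeps $u+vY$ at distance $\gg1$ from $2\pi\mathbb Z$ with probability at least $\frac12$. This proves the claim.

Each gate therefore contributes to the conditional expectation of $e^{iuN-ivA}$ a factor of modulus $|1-p+p\,\E[e^{i(u+vY)}]|\le e^{-c\rho}$. By Jensen's inequality and Lemma \ref{frequent}, for large $n$,
\[
|\E_{z,\beta}[e^{iuN-ivA}]|\le\E_{z,\beta}[e^{-c\rho G}]\le\E_{z,\beta}[e^{-cG}]^\rho\le e^{-c'\rho m}.
\]

Letting $u,v\to0$ shows that both variances are $\gg m$. Lemma \ref{frequent} gives $\E_{z,\beta}[G]\gg m$. We have $N\ge G$, and $A\gg G$ because a polygon with a gate at $k$ misses a fixed fraction of $U_k$. So both means are $\gg m$. The matching upper bounds follow from Lemma \ref{analytic} by Cauchy's estimate. Finally, by Jensen's inequality and \eqref{valtr},
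\[
m\ll\E_{1,1}[N]\le\log_2\big(Z(2,1)/Z(1,1)\big)\ll n^{1/3}.\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{range}}

The means are monotone in $B$, so we may treat the four assertions separately. The function $\log Z$ is convex in $(\log z,\beta)$, and $Z(1,1)\le1$. Hence
\begin{gather*}
\E_{B,1}[N]\ge\frac{\log Z(B,1)}{\log B},\qquad
\E_{1/B,1}[N]\le-\frac{\log Z(1/B,1)}{\log B},\\
\E_{1,B}[A]\le-\frac{\log Z(1,B)}{B-1}.
\end{gather*}
We insert Lemma \ref{lower} in each.
\begin{itemize}
\item With $b=1$ and $d=d_0$, the first bound is at least $k(r-O_r(1)/\log B)$, where $k\gg m$.
\item With $b=r=1$, the second is at most $k(1+O_d(1)/\log B)$, where $k\le m/d$.
\item With $r=1$, $d=d_0$ and $B\ge2$, the third is $\ll kb(1+O_b(1)/B)$, where $kb\ll b^{1/3}m$ by Lemma \ref{scales}.
\end{itemize}
Choosing $r$ large, $d$ large or $b$ small, and then $B$ large, proves the first three assertions.

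For the fourth, let $j$ be a large integer, put $\beta=j^{-3}$, and work under $\Pp_{1,\beta}$. The constants below do not depend on $j$, and $n$ is large in terms of $j$. By convexity and Lemma \ref{decay}, $\log Z(1,\frac12)\ge\log Z(1,1)+\frac12\E_{1,1}[A]\gg m$. Therefore
\[
\beta^{\E[N]}\le\E[\beta^N]=\frac{Z(\beta,\beta)}{Z(1,\beta)}\le\frac1{Z(1,\frac12)}\le e^{-cm},
\]
and so $\E[N]\gg m/\log j$.

A \emph{block} is a run of $j$ consecutive vertices such that the exterior angles at these vertices and at their two neighbors add up to less than $\pi$. A polygon has at least $N-O(j)$ blocks. Deleting a block leaves a polygon $P^-$ with a marked edge $e$. The block lies in the triangle $\Delta$ bounded by $e$ and the extensions of the adjacent edges. Put $D=|\Delta\cap K|$.

Integrating first over the block, we see that the expected number of blocks with $D\le\epsilon j^3$ is at most
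\[
\E[N]\,e^{\beta\epsilon j^3}(32\epsilon j^3)^j/j!^3\le\E[N]/4,
\]
for a small absolute $\epsilon$. So the expected number of blocks with $D>\epsilon j^3$ is at least $\E[N]/2$.

Fix $(P^-,e)$ with $D>\epsilon j^3$. The block then has density proportional to $e^{\beta S}$, where $S=|P\setminus P^-|$. Take affine coordinates in which $e$ is on the $x$-axis and the apex of $\Delta$ is above the midpoint of $e$. For $0<\lambda\le1$, the map $(x,y)\mapsto(x,\lambda y)$ takes admissible blocks to admissible blocks. It multiplies $S$ by $\lambda$ and the measure by $\lambda^j$. Conditioned on its orbit under these maps, $S$ therefore has density proportional to $S^{j-1}e^{\beta S}$ on an interval $(0,S_0]$, with $S_0\le D$.

If $S_0\le D/2$, then $D-S\gg j^3$. Otherwise the density varies by a bounded factor on $[S_0-\epsilon j^2/4,S_0]$. In either case the conditional mean of $D-S=|(\Delta\cap K)\setminus P|$ is $\gg j^2$.

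A point of $K\setminus P$ is separated from $P$ by the line of some edge. If the point lies in the interior of $\Delta$, this edge is one of the $j+1$ edges meeting the block. So almost every point is counted for at most $j+1$ blocks. Summing over blocks gives $(j+1)\E[A]\gg j^2\E[N]$. Thus $\E[A]\gg jm/\log j$, which exceeds $Lm$ for large $j$. \qed

\subsection{Proof of Theorem \ref{zerofree}}

The law of the uniform model polygon is $n!\,n^{-n}|P|^{n-N}dP/(n-N)!$, restricted to $N\le n$. Hence $F(s,t)$ is $n!\,n^{-n}$ times the coefficient of $\lambda^n$ in $e^{\lambda n}Z(\lambda e^s,\lambda-t)$. That is,
\begin{equation}\label{contour}
F(s,t)=\int_{-\pi}^{\pi}k_n(\phi)\,Z(e^{s+i\phi},e^{i\phi}-t)\,d\phi,\qquad
k_n(\phi)=\frac{n!}{2\pi n^n}e^{ne^{i\phi}-in\phi}.
\end{equation}
Here $\int k_n=1$ and $|k_n|\ll\sqrt n\,e^{-n(1-\cos\phi)}$.

Let the real parts of $(s,t)$ lie in a small neighborhood of the given compact set, and fix a small $\phi_0>0$. By \eqref{valtr}, the integrand is
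\[
\ll\exp\big(-n+n\max(\cos\phi,\operatorname{Re}t)+O(n^{1/3})\big).
\]
So $|\phi|>\phi_0$ contributes $O(e^{-cn})$, which is negligible compared with $e^{-O(m)}$.

Suppose $(s,t)$ is close to the compact set. For $|\phi|\le\phi_0$, Lemma \ref{analytic} shows that $\log Z$ in \eqref{contour} differs from its value at $\phi=0$ by $O(m|\phi|)$. Since $m\ll n^{1/3}$, we get
\begin{equation}\label{depoisson}
F(s,t)=Z(e^s,1-t)\big(1+O(m/\sqrt n)\big).
\end{equation}
So $F$ has no zeros and $\log F=O(m)$. On a smaller neighborhood, each derivative of $\log F$ differs by $O(1)$ from that of $\log Z(e^s,1-t)$. In particular, Lemma \ref{decay} gives $\E[X]\asymp\E[N]\asymp m$.

For the last assertion, put $\rho=\min(1,u^2+v^2)$ and let $(s,t)$ be real. Lemmas \ref{analytic} and \ref{decay} give, for $|\phi|\le\phi_0$,
\[
|Z(e^{s+iu+i\phi},e^{i\phi}-t-iv)|\le Z(e^s,1-t)\,e^{-cm\rho+O(m\phi^2)} .
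\]
Integrate this against $|k_n|$ and use \eqref{depoisson}. \qed

\subsection{Proofs of Theorems \ref{main} and \ref{edgeworth} and Corollary \ref{cramer}}

Let $t$ range over a compact interval, contained in $(-\infty,1)$ when $X=A$. Let $\Pp_t$ be the uniform model tilted by $e^{tX-\Lambda(t)}$. By \eqref{depoisson} and Lemma \ref{decay}, the variance $\sigma^2=\sigma_t^2$ of $X$ under $\Pp_t$ is $\asymp m$. By Theorem \ref{zerofree}, the $j$th cumulant of $Y=(X-\Lambda'(t))/\sigma$ is at most $j!\,O(1)^jm^{1-j/2}$ in modulus.

Let $\chi$ be the characteristic function of $Y$, and let $\varphi_r$ now be its Edgeworth density. For $|u|\le m^{1/7}$, Taylor expansion gives
\[
|\chi(u)-\hat\varphi_r(u)|\ll_r m^{-(r+1)/2}\big(|u|^{r+3}+|u|^{3r+3}\big)e^{-u^2/2}.
\]
For $|u|>m^{1/7}$, and also $|u|\le\pi\sigma$ if $X=N$, Theorem \ref{zerofree} gives $|\chi(u)|\ll e^{-cm^{2/7}}$. For $N$, apply Fourier inversion on $[-\pi\sigma,\pi\sigma]$. For $A$, apply Esseen's smoothing inequality \cite[Chapter V]{petrov} with cutoff $m^{r+1}$. This proves the two estimates of Theorem \ref{edgeworth} under $\Pp_t$, uniformly in $t$. The case $t=0$ is that theorem.

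Now let $x$ be as in Theorem \ref{main}. By Lemma \ref{range} and \eqref{depoisson}, the equation $\Lambda'(t)=x$ has a solution in a compact interval as above, depending only on $L$. It is unique by strict convexity. We use the expansion with $r=1$, for which
\[
\varphi_1(y)=\varphi(y)\big(1+\gamma_3(y^3-3y)/6\big),\qquad \gamma_3=O(1/\sigma).
\]
Since $\varphi_1(0)=\varphi(0)$, formula \eqref{point} follows at once.

For \eqref{tail}, suppose $t\ge0$; the lower tail is symmetric. Put $w=t\sigma$. Then
\begin{gather*}
\Pp(X\ge x)=e^{\Lambda(t)-tx}\,\E_t[e^{-wY};Y\ge0],\\
\Psi(w)=\int_0^\infty e^{-wy}\varphi(y)\,dy\asymp\frac1{1+w}\gg\frac1\sigma .
\end{gather*}
If $X=A$, integration by parts shows that the expectation is
\[
\int_0^\infty e^{-wy}\varphi_1(y)\,dy+O(\sigma^{-2})=\Psi(w)\big(1+O(1/\sigma)\big).
\]

If $X=N$, the expectation is $\sum_{j\ge0}e^{-tj}\Pp_t(N=x+j)$. The terms with $j>\sigma^2$ contribute $O(\sigma^{-2})$, by Chebyshev's inequality. In the other terms we replace the probability by $\varphi_1(j/\sigma)/\sigma$, with a total error $O(\sigma^{-3}\min(\sigma^2,1/t))$. Both errors are $O(\Psi(w)/\sigma)$. Finally,
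\begin{align*}
\sum_{j\ge0}e^{-tj}\frac{\varphi_1(j/\sigma)}\sigma
&=\kappa(t)\int_0^\infty e^{-wy}\varphi_1\Big(\frac{\lfloor\sigma y\rfloor}\sigma\Big)dy\\
&=\kappa(t)\Psi(w)\big(1+O(1/\sigma)\big).
\end{align*}
This proves Theorem \ref{main}.

For Corollary \ref{cramer}, take $x=\E[X]\pm y\sigma_0$. If $X=N$, rounding $x$ changes $y$ by $O(m^{-1/2})$, and so changes $\log(1-\Phi(y))$ by $O((1+y)/\sqrt m)$. Since $\Lambda''\asymp m$ and $\Lambda'''=O(m)$ near zero, we have
\[
|t|\ll\frac y{\sqrt m},\qquad tx-\Lambda(t)=\frac{y^2}2+O\Big(\frac{y^3}{\sqrt m}\Big),\qquad |t|\sigma_t=y+O\Big(\frac{y^2}{\sqrt m}\Big).
\]
The function $\log\Psi$ is Lipschitz on $[0,\infty)$, and $\kappa(t)=1+O(|t|)$. Substituting in \eqref{tail} completes the proof. \qed

\medskip
The same results hold in the Poisson model. There $F(s,t)=Z(e^s,1-t)+O(e^{-cn})$, the error coming from samples with fewer than three points, so \eqref{contour} is not needed.

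\end{document}
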